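\documentclass[12pt,a4paper]{amsart}
\usepackage[left=2.4cm,right=2.4cm,top=2.8cm,bottom=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\dV}{{\rm d}V}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}
\title[$L^2$ extension and removable singularities: short proofs]{On $L^2$ extension from a point and removable singularities of plurisubharmonic functions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Wang proved an Ohsawa--Takegoshi extension theorem from a point for twisted canonical bundles over relatively compact complete K\"ahler domains in Stein manifolds. He deduced that compact complete pluripolar sets are removable for plurisubharmonic functions in dimension at least two. We give short, mutually independent proofs of both results. The first follows, with a sharp constant, from the ordinary $L^2$ estimate for $\bar\partial$ on Cartesian powers of the domain. The second follows from the maximum principle and holds for all compact pluripolar sets.
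\end{abstract}
\maketitle

\section{Introduction}
The simplest case of the $L^2$ extension theorem of Ohsawa and Takegoshi concerns extension from a single point.

\begin{thmx}[see \cite{OT}]\label{thm:A}
Let $\varphi$ be a plurisubharmonic {\rm(}psh{\rm)} function on a bounded pseudoconvex domain $\Omega\subset\mathbb C^n$, and let $x_0\in\Omega$. Then some $F\in\mathcal O(\Omega)$ satisfies $F(x_0)=1$ and
$$
\int_\Omega|F|^2e^{-\varphi}\,\dV\le Ce^{-\varphi(x_0)},
$$
where $C$ depends only on $n$ and the diameter of $\Omega$.
\end{thmx}

Optimal constants were found by B{\l}ocki \cite{Bl13} and Guan and Zhou \cite{GZ}. Ohsawa \cite{Oh} asked whether pseudoconvexity can be replaced, in the extension theorem, by the existence of a complete K\"ahler metric. For Theorem \ref{thm:A} this was confirmed by Chen, Wu and Wang \cite{CWW}, and X.~Wang \cite[Theorem 1.1]{Wang} carried their result over to line bundles and manifolds. Our main purpose is to give a short proof of his theorem, which is the first assertion below. We write $\mu_h(s)=\ii^{\,n^2}\{s,s\}_h$ for the volume density of a bundle-valued $n$-form $s$; see Section \ref{sect:prelim}.

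\begin{theorem}\label{thm:main}
Let $\Omega$ be a relatively compact complete K\"ahler domain in a Stein manifold $X$ of dimension $n$, and let $\dV_X$ be a continuous volume form on $X$. There is a constant $C$, depending only on $n$, $\Omega$ and $\dV_X$, with the following property. Let $L\to\Omega$ be a holomorphic line bundle with a singular Hermitian metric $h$ of semi-positive curvature current, let $x_0\in\Omega$, and let $s_0\in\Lambda^nT^*_{x_0}\Omega\otimes L_{x_0}$ have finite $\mu_h(s_0)$. Then $s_0$ is the value at $x_0$ of an $L$-valued holomorphic $n$-form $s$ on $\Omega$ such that
$$
\int_\Omega\mu_h(s)\le C\,\frac{\mu_h(s_0)}{\dV_X(x_0)}.
$$
If $X$ is a closed submanifold of $\mathbb C^N$, $\dV_X$ is its Euclidean volume form and $\Omega\subset\{|z-x_0|<R\}$, then the estimate holds at $x_0$ with $C=\pi^nR^{2n}/n!$.
\end{theorem}

The last constant is attained by a ball centered at $x_0$ with the trivial bundle and metric.

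The proof in \cite{Wang} rests on a twisted $L^2$ existence theorem for singular metrics. This is obtained from Demailly's global regularization by solving $\db$ with two error terms and a descending induction on the degree of forms. It is then combined with specially chosen twisting functions and with Theorem \ref{thm:A} on small balls. We use none of these ingredients.

The idea is the following. To pass from a form on a ball of radius $r$ to a form on $\Omega$, one can cut it off and correct it by the ordinary $L^2$ estimate. This gives the right bound up to a factor of order $r^{-2}$, coming from the derivative of the cut-off. On the Cartesian power $\Omega^k$ the unwanted factor grows only polynomially in $k$, whereas the minimal norm of an extension is raised to the $k$-th power. Taking $k$-th roots removes the factor altogether. The resulting inequality, used twice, is the whole proof.

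This is an instance of the tensor power trick, which was applied to Bergman kernels by Nazarov \cite{Na} and B{\l}ocki \cite{Bl14}. The latter paper is the closest to ours in method. It combines the trick with the Donnelly--Fefferman estimate to bound the unweighted Bergman kernel of a pseudoconvex domain from below. On pseudoconvex domains, inequalities like our Proposition \ref{prop:scale} also underlie the work of Berndtsson and Lempert \cite{BL}. A different way of avoiding the twisted a priori inequality, which retains the special auxiliary functions, is due to Chen \cite{Ch11}. The point here is that for extension from a point the crudest untwisted estimate is enough, and that this estimate is available on complete K\"ahler domains.

We next turn to removable singularities.

\begin{theorem}\label{thm:Hartogs}
Let $K$ be a compact pluripolar subset of a domain $\Omega$ in a Stein manifold of dimension at least two. Then each psh function on $\Omega\setminus K$ is the restriction of exactly one psh function on $\Omega$.
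\end{theorem}

For \emph{complete} pluripolar $K$ this is \cite[Theorem 1.2]{Wang}, where it is derived from Theorem \ref{thm:main}, Col\c{t}oiu's theorem on defining functions, the Hartogs theorem and a slicing lemma of Shiffman. The general case is \cite[Question 1.3]{Wang}. For bounded pseudoconvex $\Omega\subset\mathbb C^n$ it is contained in a recent result of Chen and Yang \cite[Theorem 1.3]{CY}, who extend psh functions from the complement of a closed pluripolar set to its envelope of holomorphy. Our proof is a peak point argument of the kind familiar from the theory of local maximum sets (cf.\ \cite{Sl}), and involves no $L^2$ theory.

Section \ref{sect:prelim} lists the textbook facts that we use. Section \ref{sect:exist} contains a direct proof of the ordinary $L^2$ estimate in the form we need. Theorems \ref{thm:main} and \ref{thm:Hartogs} are proved in Sections \ref{sect:ext} and \ref{sect:psh}, respectively.

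\section{Preliminaries}\label{sect:prelim}

\subsection{Stein manifolds and pluripolar sets}
A Stein manifold embeds as a closed complex submanifold of some $\mathbb C^N$ \cite[Theorem 5.3.9]{Ho}, and such a submanifold is a holomorphic retract of an open neighborhood \cite{DG}. Stein manifolds carry complete K\"ahler metrics.

A set is \emph{pluripolar} if it is locally contained in the $-\infty$ locus of a psh function that is not identically $-\infty$. Such a locus has measure zero. A psh function on the complement of a closed pluripolar set has a unique psh extension as soon as it is locally bounded above near that set \cite[Chapter I, Theorem 5.24]{DeBook}.

\subsection{Singular metrics and the Bochner--Kodaira--Nakano inequality}
Let $L$ be a holomorphic line bundle on an $n$-dimensional complex manifold $M$. A singular Hermitian metric $h$ is given in each holomorphic frame $\zeta$ by $|\zeta|_h^2=e^{-\varphi}$ with $\varphi\in L^1_{\rm loc}$, and its curvature current is $\ii\Theta_h=\ii\partial\db\varphi$. All our metrics have semi-positive curvature. As usual, $\varphi$ is taken to be the psh representative, so $h$ is defined at every point and is locally bounded below.

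For $s=a\,{\rm d}z_1\wedge\dots\wedge{\rm d}z_n\otimes\zeta$ we put
$$
\mu_h(s)=|a|^2e^{-\varphi}\prod_{\nu=1}^n\ii\,{\rm d}z_\nu\wedge{\rm d}\bar z_\nu .
$$
For every K\"ahler form $\omega$, with $\dV_\omega=\omega^n/n!$, and every $(0,1)$-form $\alpha$,
\begin{equation}\label{eq:norms}
|s|^2_{\omega,h}\,\dV_\omega=\mu_h(s),\qquad |\alpha\wedge s|^2_{\omega,h}\,\dV_\omega=|\alpha|_\omega^2\,\mu_h(s).
\end{equation}

Suppose now that $h$ is smooth, that $\omega$ and $\omega_0$ are K\"ahler forms, and that $\ii\Theta_h\ge\omega_0$. Take $L^2$ products and the formal adjoint $\db^*$ with respect to $\omega$ and $h$. Then for smooth $L$-valued $(n,1)$-forms $v,w$, with $w$ compactly supported,
\begin{equation}\label{eq:BKN}
|\ip{v}{w}|^2\le\big(\|\db^*w\|^2+\|\db w\|^2\big)\int_M|v|^2_{\omega_0,h}\,\dV_{\omega_0}.
\end{equation}
Indeed, at each point diagonalize $\omega_0$ with respect to $\omega$, with eigenvalues $\lambda_\nu$, and let $v_\nu,w_\nu$ be the corresponding components. The Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{DeBook} gives $\int\sum\lambda_\nu|w_\nu|^2\,\dV_\omega\le\|\db^*w\|^2+\|\db w\|^2$. Since $\sum\lambda_\nu^{-1}|v_\nu|^2\,\dV_\omega=|v|^2_{\omega_0,h}\,\dV_{\omega_0}$, \eqref{eq:BKN} follows from the Cauchy--Schwarz inequality.

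\section{The ordinary $L^2$ existence theorem}\label{sect:exist}
The next statement is a weak special case of Demailly's version of H\"ormander's theorem \cite[Th\'eor\`eme 5.1]{De82}, and a reader who knows that result may skip to Section \ref{sect:ext}. We prove it in order to show that, inside a Stein manifold, singular metrics require nothing more than convolution. The way completeness is used comes from \cite{CWW,Ch14}, where it is traced back to Bando.

\begin{theorem}\label{thm:L2}
Let $M$ be a complete K\"ahler open subset of an $n$-dimensional Stein manifold $Y$, let $\omega_0$ be any K\"ahler form on $M$, and let $h$ be a singular Hermitian metric on a holomorphic line bundle $L\to M$ with $\ii\Theta_h\ge\omega_0$. If $v$ is a smooth $\db$-closed $L$-valued $(n,1)$-form and
$$
A=\int_M|v|^2_{\omega_0,h}\,\dV_{\omega_0}<\infty,
$$
then $\db u=v$ has a smooth solution with $\int_M\mu_h(u)\le4A$.
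\end{theorem}

\begin{proof}
Fix a complete K\"ahler metric $\omega$ on $M$. By completeness there are $\chi_j\in C_0^\infty(M,[0,1])$ with $|\db\chi_j|_\omega\le1/j$ such that, on any compact set, $\chi_j=1$ for large $j$. Choose open sets $U_j$ with ${\rm supp}\,\chi_j\subset U_j\subset\subset M$.

We first smooth $h$. Embed $Y$ in $\mathbb C^N$ and let $\varpi$ be a holomorphic retraction of a neighborhood onto $Y$. Write $h=h_0e^{-\varphi}$ with $h_0$ smooth, and let $\varphi_\delta$ be the restriction to $M$ of $(\varphi\circ\varpi)*\kappa_\delta$, where $\kappa_\delta$ is a standard radial mollifier on $\mathbb C^N$. Locally $\varphi=g+p$, where $g$ is a smooth potential of $\omega_0-\ii\Theta_{h_0}$ and $p$ is psh. Accordingly $\varphi_\delta=g_\delta+p_\delta$, where $g_\delta\to g$ locally in $C^2$ and the $p_\delta$ are smooth psh functions decreasing to $p$. Hence, if $\delta_j\to0$ fast enough, the metrics $h_j=h_0e^{-\varphi_{\delta_j}}$ are smooth on $U_j$ and satisfy
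$$
\ii\Theta_{h_j}\ge\omega_0/2\quad\text{and}\quad h_j\le2h\quad\text{on }U_j.
$$
Moreover $h_j\to h$ pointwise, and on each compact set the $h_j$ are uniformly bounded below for large $j$.

Now work on $U_j$ with the metrics $\omega$ and $h_j$. By \eqref{eq:BKN},
$$
|\ip{v}{w}_j|^2\le4A\big(\|\db_j^*w\|_j^2+\|\db w\|_j^2\big)
$$
for all test forms $w$. The Hahn--Banach and Riesz theorems give forms $u_j$ and $\beta_j$, of bidegrees $(n,0)$ and $(n,2)$, such that
$$
v=\db u_j+\db_j^*\beta_j\quad\text{as distributions},\qquad\|u_j\|_j^2+\|\beta_j\|_j^2\le4A.
$$
The error $\gamma_j=v-\db u_j=\db_j^*\beta_j$ is annihilated by both $\db$ and $\db_j^*$, so it is smooth by ellipticity. Testing it against $\chi_j^2\gamma_j$ yields
$$
\|\chi_j\gamma_j\|_j^2=\ip{\beta_j}{2\chi_j\,\db\chi_j\wedge\gamma_j}_j\le\frac{4\sqrt A}{j}\,\|\chi_j\gamma_j\|_j.
$$
Thus $\gamma_j\to0$ in $L^2_{\rm loc}$. A subsequence of $\{u_j\}$ therefore converges weakly in $L^2_{\rm loc}$ to a solution $u$ of $\db u=v$, which is smooth because it has bidegree $(n,0)$. Put $h'_l=\inf_{j\ge l}h_j$. Weak lower semicontinuity gives $\int_S\mu_{h'_l}(u)\le4A$ for each compact $S$ and all large $l$. Since $h'_l$ increases to $h$, monotone convergence finishes the proof.
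\end{proof}

\section{$L^2$ extension from a point: the complete K\"ahler case}\label{sect:ext}
Let $X\subset\mathbb C^N$ be a closed $n$-dimensional complex submanifold through $0$, and put $X_r=X\cap\{|z|<r\}$. Given a holomorphic line bundle $L$ with a semi-positive singular metric $h$ on an open set $D\subset X$ containing $0$, and a fixed nonzero $s_0\in\Lambda^nT_0^*X\otimes L_0$, define
$$
m(D,h)=\inf\Big\{\int_D\mu_h(s):\ s\in H^0(D,\Lambda^nT^*X\otimes L),\ s(0)=s_0\Big\}\in[0,\infty].
$$
When finite, this infimum is attained, by Montel's theorem and Fatou's lemma.

\begin{proposition}\label{prop:scale}
If $D$ is complete K\"ahler and $X_r\subset D\subset X_R$ with $0<r\le R$, then
$$
R^{-2n}\,m(D,h)\le r^{-2n}\,m(X_r,h).
$$
\end{proposition}

\begin{proof}
After a dilation, $R=1$. Let $f$ be an $L$-valued holomorphic $n$-form on $X_r$ with $f(0)=s_0$ and $I=\int_{X_r}\mu_h(f)<\infty$; if there is none, there is nothing to prove. Fix $t\in(0,r)$ and $\theta\in C_0^\infty(X_r,[0,1])$ with $\theta=1$ on $X_t$. Let $c$ be the maximum of $|\db\theta|^2$ with respect to $\ii\partial\db|z|^2$.

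The set $D^k$, with points $(z^1,\dots,z^k)$, is a complete K\"ahler open subset of the Stein manifold $X^k$. Give $L^{\boxtimes k}$ the product metric $H$, and put
$$
f_k=f(z^1)\wedge\dots\wedge f(z^k),\qquad\theta_k=\theta(z^1)\cdots\theta(z^k),
$$
$$
\Psi=nk\log\max_i|z^i|^2+\frac1k\sum_i|z^i|^2,\qquad\omega_k=\frac1k\sum_i\ii\partial\db|z^i|^2.
$$
Then $\Psi\le1$, and the curvature of $He^{-\Psi}$ is at least $\omega_k$. We have $|\db\theta_k|^2_{\omega_k}\le ck^2$. On the support of $\db\theta_k$ some $|z^i|$ is at least $t$, so $e^{-\Psi}\le t^{-2nk}$ there. By \eqref{eq:norms} and Theorem \ref{thm:L2}, there is a smooth $u$ on $D^k$ with
$$
\db u=\db(\theta_kf_k),\qquad\int_{D^k}\mu_H(u)\,e^{-\Psi}\le4ck^2\,t^{-2nk}I^k.
$$
As $D^k$ has complex dimension $nk$, the function $e^{-\Psi}$ is not integrable near the origin, and so $u(0)=0$. Hence $F=\theta_kf_k-u$ is holomorphic on $D^k$, satisfies $F(0)=f_k(0)$, and
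\begin{equation}\label{eq:upper}
\int_{D^k}\mu_H(F)\le2I^k+8eck^2\,t^{-2nk}I^k\le(2+8eck^2)\,(t^{-2n}I)^k.
\end{equation}
In particular, the case $k=1$ shows that $m=m(D,h)$ is finite.

On the other hand, every holomorphic $F$ on $D^k$ with $F(0)=f_k(0)$ satisfies
\begin{equation}\label{eq:lower}
m^k\le\int_{D^k}\mu_H(F).
\end{equation}
For $k=1$ this is the definition of $m$, which by homogeneity also gives $m|a|^2\le\int_D\mu_h(s)$ whenever $s$ is holomorphic and $s(0)=as_0$. For $k>1$ write $F(0,z')=s_0\wedge F'(z')$. Then $F'$ is holomorphic on $D^{k-1}$ and $F'(0)=f_{k-1}(0)$. Apply the preceding inequality to $F(\cdot,z')$ for almost every $z'$, and integrate in $z'$. This gives $m\int_{D^{k-1}}\mu_H(F')\le\int_{D^k}\mu_H(F)$, where $H$ denotes the product metric on either side, and \eqref{eq:lower} follows by induction.

Combining \eqref{eq:upper} and \eqref{eq:lower}, we get
$$
m\le(2+8eck^2)^{1/k}\,t^{-2n}I.
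$$
The number $c$ does not depend on $k$. Let $k\to\infty$, then let $t\to r$, and take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an embedding $X\subset\mathbb C^N$. On the compact set $\overline\Omega$ the form $\dV_X$ is comparable to the Euclidean volume form of $X$, and any $R>{\rm diam}\,\Omega$ serves for all $x_0$. So it suffices to prove the last assertion of the theorem. We may assume that $x_0=0$ and $s_0\ne0$, and we must show that
$$
R^{-2n}\,m(\Omega,h)\le Q,\qquad\text{where}\quad Q=\frac{\pi^n}{n!}\,\frac{\mu_h(s_0)}{\dV_X(0)}.
$$

Choose $r<R$ so small that $X_r$ is relatively compact in a coordinate ball in $\Omega$ over which $L$ is trivial. On this ball take a holomorphic $f$ with $f(0)=s_0$. Convolving the weight of $h$ in the coordinates gives smooth semi-positive metrics $h_j$ on $X_r$ that increase to $h$. Since $X_r$ is Stein, Proposition \ref{prop:scale} applies with $D=X_r$, and
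$$
r^{-2n}\,m(X_r,h_j)\le\lim_{\varepsilon\to0}\varepsilon^{-2n}\int_{X_\varepsilon}\mu_{h_j}(f)=\frac{\pi^n}{n!}\,\frac{\mu_{h_j}(s_0)}{\dV_X(0)}\le Q.
$$
Here we used the continuity of $h_j$ and the fact that $\varepsilon^{-2n}\,{\rm Vol}(X_\varepsilon)\to\pi^n/n!$. Since $h_j\ge h_1$, the forms realizing $m(X_r,h_j)$ have a locally uniformly convergent subsequence, and Fatou's lemma gives $r^{-2n}m(X_r,h)\le Q$. A second application of Proposition \ref{prop:scale}, now with $D=\Omega$, yields
$$
R^{-2n}\,m(\Omega,h)\le r^{-2n}\,m(X_r,h)\le Q.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:Hartogs}}\label{sect:psh}
The assumption on the dimension enters through the following consequence of Levi's classical construction.

\begin{lemma}\label{lem:peak}
Let $\varphi$ be psh and let $\tau$ be smooth and strictly psh near a point $x$ of a complex manifold of dimension at least two. Then the restriction of $\tau$ to $\{\varphi\ge\varphi(x)\}$ does not have a local maximum at $x$.
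\end{lemma}

\begin{proof}
In coordinates centered at $x$, Taylor's formula gives $\tau(z)\ge\tau(0)+{\rm Re}\,P(z)+\delta|z|^2$ near $0$, where $\delta>0$ and $P$ is a holomorphic polynomial of degree at most two with $P(0)=0$. The set $\{P=0\}$ contains an embedded holomorphic disc $\Delta$ centered at $0$. If ${\rm d}P(0)\ne0$, this follows from the implicit function theorem. Otherwise $P$ is a quadratic form in at least two variables, and so vanishes on a line. After shrinking $\Delta$, we have $\tau>\tau(0)$ on $\Delta\setminus\{0\}$. By the sub-mean value inequality, each small circle about $0$ in $\Delta$ contains a point at which $\varphi\ge\varphi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hartogs}]
Embed the ambient manifold in $\mathbb C^N$, and let $\varphi$ be psh on $\Omega\setminus K$. Choose an open set $U$ with $K\subset U\subset\subset\Omega$ and a real number $c>\sup_{\partial U}\varphi$. By the extension result recalled in Section \ref{sect:prelim}, it suffices to prove that
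$$
E=\{x\in U\setminus K:\varphi(x)\ge c\}
$$
is empty. Suppose it is not. By upper semicontinuity, the compact set $\overline E$ is contained in $E\cup K$. By the sub-mean value inequality, every open set that meets $E$ does so in a set of positive measure.

Let $p\in\overline E$ maximize $|z|$. The strictly psh function $\sigma(z)=|z+p|^2$ peaks on $\overline E$ at $p$, because
$$
\sigma(z)=2|z|^2+2|p|^2-|z-p|^2\le\sigma(p)-|z-p|^2,\qquad z\in\overline E.
$$
Take a small coordinate ball $V\subset\subset U$ about $p$ and a psh function $\rho\not\equiv-\infty$ on a slightly larger ball, with $\rho=-\infty$ on the (possibly empty) set $K\cap\overline V$. By convolution there are smooth psh functions $\rho_j$ decreasing to $\rho$ near $\overline V$. Subtracting a constant, we may assume $\rho_j\le0$ on $\overline V$.

Choose $b<\sigma(p)$ such that $\sigma\le b$ on $\overline E\cap\partial V$. The set $E\cap V\cap\{\sigma>b\}$ has positive measure, so it contains a point $a$ with $\rho(a)>-\infty$. Fix $\varepsilon>0$ with $\sigma(a)+\varepsilon\rho(a)>b$, and consider the smooth strictly psh functions
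$$
\tau_j=\sigma+\varepsilon\rho_j.
$$
They satisfy $\tau_j(a)>b$, while $\tau_j\le b$ on $\overline E\cap\partial V$. On the compact set $K\cap\overline V$ they decrease to $-\infty$, so by Dini's theorem $\tau_j\le b$ there as well when $j$ is large. For such $j$, the maximum of $\tau_j$ on $\overline E\cap\overline V$ is attained at a point $x$ outside $K\cup\partial V$, that is, at a point of $E\cap V$. Near $x$ the set $\{\varphi\ge\varphi(x)\}$ lies in $E\cap V$. This contradicts Lemma \ref{lem:peak}.
\end{proof}

\end{document}
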